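\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\P}{\mathcal P}
\newcommand{\Saff}{\widetilde S_n}
\newcommand{\Sper}{S_\ZZ(\mathrm{mod}\ n)}
\newcommand{\NCA}{\widetilde{NC}{}^{A}_c}
\newcommand{\NCo}{\widetilde{NC}{}^{A,\circ}_c}
\newcommand{\NCZ}{NC_c(\ZZ)}
\newcommand{\perm}{\mathsf{perm}}
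\newcommand{\prt}{\mathsf{part}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{inn}}

\title{Noncrossing partitions of an annulus via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F55, 05E16}

\begin{document}

\begin{abstract}
Brestensky and Reading proved that noncrossing partitions of an annulus model the interval below a Coxeter element $c$, both in the affine symmetric group and in the larger group of periodic permutations.
We give a short proof that makes no use of cover relations.
When periodic permutations act on Laurent series, $c-1$ is invertible, and the noncrossing condition on $w$ says exactly that $(c-1)^{-1}(w-1)$ is idempotent.
The lattice property, the rank function, and the comparison with the factored translations of McCammond and Sulway are obtained as consequences.
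\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The interval $[1,c]_T$ below a Coxeter element in the absolute order underlies the dual approach to Artin groups.
For the symmetric group, Biane~\cite{Biane} identified it with Kreweras' lattice of noncrossing partitions of a cycle~\cite{Kreweras}.
For an affine Coxeter group, the interval is usually not a lattice, and McCammond and Sulway~\cite{McSul} completed it to one by adjoining factors of translations.

Brestensky and Reading~\cite{BR} found a planar model for both posets in type~$\widetilde A$.
They enlarge the set $T$ of reflections by a set $L$ of \newword{loops}, and prove that reading blocks as cycles is an isomorphism from the poset of noncrossing partitions of an annulus to $[1,c]_{T\cup L}$.
The partitions without dangling annular blocks correspond to $[1,c]_T$.
This paper gives a simpler proof of that result, stated below as Theorem~\ref{main}, for every Coxeter element.

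The proof in~\cite{BR} matches cover relations.
It starts from the gradedness of the poset of noncrossing partitions and the description of its covers by simple connectors, both established topologically in~\cite{surf}.
It then works out, case by case, how a reflection or loop changes the cycles of a permutation, decides which cases lower the length, and realizes each of those by cutting a block.
A second pass treats the smaller interval.

Here, all of those steps are replaced by linear algebra.
Let a periodic permutation~$w$ act on formal Laurent series by $x^i\mapsto x^{w(i)}$.
Then $c-1$ is invertible, which is not true in the reflection representation.
The ranks of $w-1$ and $c-w$ add up to the rank of $c-1$ if and only if $w$ fixes all of the series
\[(c-1)^{-1}\bigl(x^{w(a)}-x^{c(a)}\bigr),\qquad a\in\ZZ.\]
A telescoping sum evaluates this series.
Up to sign, it is the sum of the $x^i$ over the integers $i$ on one side of the chord from $a$ to $w(a)$ in the universal cover of the annulus.
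It is fixed by $w$ exactly when no cycle of $w$ crosses the chord.
Thus a single computation gives both directions of the bijection.
The order relation is then read off from kernels and images of idempotents, for both intervals at once.
Topology enters only in passing between pictures up to isotopy and set partitions of~$\ZZ$.

\begin{remark}[Relationship to other work]
The theorems are due to Brestensky and Reading.
Several of the ingredients also have a history.
\begin{itemize}
\item
Digne~\cite{Digne1,Digne2} described the elements of $[1,c]_T$ by noncrossing paths in an annulus or a strip.
Our use of the strip, and our grouping of infinite cycles into one block, follow his pictures and his pseudo-cycles.
Translation-invariant noncrossing partitions of $\ZZ$ also appear, in connection with type~B, in work of Barkley and Defant~\cite{BD}.
\item
Comparing reflection length with the rank of $w-1$ goes back to Carter~\cite{Carter}.
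Brady and Watt~\cite{BW} (see also Wall~\cite{Wall}) studied the resulting order on the orthogonal group, and Proposition~\ref{order} is an analog of their theorem.
For matrices, rank additivity defines Hartwig's minus order~\cite{Hartwig}, whose connection with idempotents is classical.
The lower bound on length that we obtain from rank is the one proved by cases in~\cite{BR}.
\item
The realization of periodic permutations as monomial matrices is standard; see~\cite{IM,Lewis}.
What appears to be new is its use, through the series above, to detect the noncrossing condition.
\item
Gobet~\cite{Gobet} gives a different substitute for moved spaces, valid in all Coxeter groups, using the Euler form and Hurwitz transitivity.
Representation-theoretic models of the two intervals are found in~\cite{HR,IT}.
We use none of these.
\end{itemize}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{back sec} contains the definitions and the two standard facts of plane topology that we assume.
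Section~\ref{main sec} proves the isomorphism theorem and deduces that the larger poset is a graded lattice.
Section~\ref{fact sec} deduces the other principal type-$\widetilde A$ result of~\cite{BR}, that the larger interval does not depend on how translations are factored.
(That statement needs a small restriction in a degenerate case; see Remark~\ref{degenerate}.)
We do not revisit the passage to type $\widetilde C$ by folding.
No result of \cite{BR} or~\cite{surf} is used.

\section{Background}\label{back sec}

\subsection{Periodic permutations}\label{perm sec}
Fix $n\ge2$.
The group $\Sper$ of \newword{periodic permutations} consists of the bijections $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$ for all~$i$, composed from right to left.
The homomorphism $d(w)=\frac1n\sum_{i=1}^n(w(i)-i)$ has as its kernel the affine symmetric group $\Saff$.

Fixed points count as cycles.
Follow the cycle of $w$ from $a$ until it first returns to the residue class of $a$, say at $a+kn$.
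If $k\ne0$, the cycle is infinite and contains $a+kn\ZZ$.
If $k=0$, the cycle is finite, with entries distinct modulo $n$.
Its translates by multiples of $n$ then form a \newword{class} of finite cycles, whose product is written $(a_1\,\cdots\,a_j)_n$.

The set $T$ of \newword{reflections} consists of the elements $(a\ b)_n$ with $a\not\equiv b\pmod n$, and it generates $\Saff$.
Let $\ell_a$ add $n$ to each integer congruent to $a$ and fix the rest.
The set $L$ of \newword{loops} consists of the elements $\ell_a^{\pm1}$, and $T\cup L$ generates $\Sper$.
For $X=T$ or $X=T\cup L$, let $\ell_X$ be word length in the group generated by $X$.
Write $u\le_Xv$ if $\ell_X(u)+\ell_X(u^{-1}v)=\ell_X(v)$, and write $[1,v]_X$ for the interval below $v$ in this order.

\subsection{Coxeter elements}
A \newword{Coxeter element} $c$ is a product of the simple reflections $s_i=(i\ \ i+1)_n$, indexed modulo $n$, with each used once.
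Fix such a product.
An integer $i$ is \newword{outer} if $s_{i-1}$ stands to the left of $s_i$, and \newword{inner} otherwise.
The outer integers and the inner integers are the two \newword{sides} of $\ZZ$.
Both are nonempty.
Define a total order $\prec$ on $\ZZ$ by listing the outer integers in increasing order, followed by the inner integers in decreasing order.

\begin{lemma}\label{succ}
For each $a\in\ZZ$, the immediate successor of $a$ in the order $\prec$ is $c(a)$.
\end{lemma}
\begin{proof}
Apply the letters of $c$ to $a$, from right to left.
If $a$ is outer, then $s_a$ acts before $s_{a-1}$ and moves $a$ up by one.
Having been moved up to $j$ by $s_{j-1}$, the point moves up again exactly when $s_j$ has yet to act, that is, when $j$ is inner.
So it stops at the next larger outer integer.
Symmetrically, an inner integer moves to the next smaller inner integer.
\end{proof}

\subsection{Noncrossing partitions of an annulus}\label{ann sec}
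We recall the model of~\cite{BR}.
Place \newword{numbered points} $1,\ldots,n$ clockwise around an annulus $A$, each on the outer or inner boundary according to its side.
They cut $\partial A$ into \newword{boundary segments}.
An \newword{arc} is a curve joining numbered points (possibly equal), otherwise simple and interior to $A$, that cannot be deformed to a point or to a boundary segment with its endpoints fixed.
An \newword{embedded block} is
\begin{itemize}
\item a numbered point, or an arc or boundary segment with distinct endpoints;
\item a closed disk bounded by three or more arcs or boundary segments; or
\item a closed annulus whose boundary circles are made of arcs and boundary segments, except that one of them may be a noncontractible circle interior to $A$.
In the exceptional case the annular block is \newword{dangling}.
\end{itemize}
(As is explicit in \cite[Section~2]{surf}, points and curves stand in for monogons and digons.)
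A \newword{noncrossing partition of $A$} is a set of disjoint embedded blocks, at most one of them annular, covering the numbered points.
It is taken up to ambient isotopy fixing $\partial A$ pointwise.
These form a poset $\NCA$, with $\P\le\P'$ if, for some representatives, each block of $\P$ lies in a block of $\P'$.
Those with no dangling block form the subposet $\NCo$.

The universal cover $\widetilde A$ is a strip.
The lifts of the numbered points are labeled by~$\ZZ$ in order of angle, so that one clockwise turn adds $n$.
Adding the two ends of the strip makes a closed disk, around which the integers appear clockwise in the order~$\prec$.
A \newword{lifted block} of $\P$ is a component of the preimage of a block.
The periodic permutation $\perm(\P)$ sends each integer to the next integer along the boundary of its lifted block, traveling with the block on the right.
(A point gives a fixed point, and a curve swaps its endpoints.)
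This is the map of~\cite{BR}, where the lifting is recorded by counting crossings of a date line.

We use two standard facts.
\begin{enumerate}[\quad\rm(F1)]
\item
Disjoint paths in a closed disk $D$ cannot have interlaced endpoints on $\partial D$.
The clockwise boundary of a closed disk contained in $D$ visits points of $\partial D$ in clockwise order.
\item
Let $\gamma_1,\ldots,\gamma_k$ and $\gamma_1',\ldots,\gamma_k'$ be lists of arcs and noncontractible interior circles in $A$.
Suppose that the curves in each list are pairwise non-homotopic and disjoint except at endpoints, and that each $\gamma_i$ is homotopic to $\gamma'_i$.
(Homotopies fix endpoints.)
Then one ambient isotopy fixing $\partial A$ carries every $\gamma_i$ to $\gamma'_i$.
\end{enumerate}
The first is a form of the Jordan curve theorem.
The second is \cite[Theorems~2.1 and~3.1]{Epstein} for one curve, and follows in general by cutting along the curves already matched.
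Compare \cite[Section~1.2.7 and Lemma~2.9]{FM}.

\section{Isomorphisms in affine type A}\label{main sec}

This section proves the following result of Brestensky and Reading.

\begin{theorem}\label{main}
For every Coxeter element $c$ of $\Saff$, the map $\perm$ is a poset isomorphism $\NCA\to[1,c]_{T\cup L}$, and its restriction to $\NCo$ is a poset isomorphism $\NCo\to[1,c]_T$.
\end{theorem}

We work with set partitions of $\ZZ$ until Section~\ref{unroll sec}, where we return to the annulus.

\subsection{Periodic partitions}
Picture $\ZZ$ clockwise around a circle in the order $\prec$.
Let $\gap(a,b)$ be the set of integers passed in going clockwise from $a$ to $b$, excluding $a$ and $b$.
In particular, $\gap(a,a)=\ZZ\setminus\set a$.
Disjoint sets $B$ and $B'$ \newword{cross} if there are distinct $a,b\in B$ such that $B'$ meets both $\gap(a,b)$ and $\gap(b,a)$.

A \newword{periodic partition} is a set partition $P$ of $\ZZ$ that is invariant under adding~$n$ and has at most one infinite block.
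An infinite block $B$ then satisfies $B+n=B$.
Thus every integer has a next and a previous element of its block in clockwise order, and sending each integer to the next defines a periodic permutation $\pi_P$.
The \newword{gaps of a block} $B$ are the sets $\gap(a,\pi_P(a))$ for $a\in B$.
If $B$ is finite, they cover $\ZZ\setminus B$.
If $B$ is infinite, they cover the rest of each side that $B$ meets.

Conversely, a periodic permutation $w$ defines a periodic partition $\prt(w)$, whose blocks are the finite cycles of $w$ and the union of the infinite cycles, if there are any.
Since $\prt(\pi_P)=P$, the map $P\mapsto\pi_P$ is one-to-one.
Let $\NCZ$ be the set of periodic partitions in which no two blocks cross, ordered by refinement.

\begin{lemma}\label{gaps}
A periodic permutation $w$ is $\pi_P$ for some $P\in\NCZ$ if and only if $\gap(a,w(a))$ is a union of cycles of $w$ for every $a\in\ZZ$.
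\end{lemma}
\begin{proof}
If $P\in\NCZ$, then each gap of a block is a union of other blocks, and so a union of cycles of $\pi_P$.

Conversely, assume the condition on gaps and let $P=\prt(w)$.
The set $\gap(a,w(a))$ omits $a$, so it omits the cycle of $a$.
If that cycle is infinite, it contains $a\pm kn$ for some $k\neq0$, so the gap is finite and omits every infinite cycle.
Either way the gap omits the block of $a$, and therefore $w=\pi_P$.
If two blocks cross, then they meet a common side, and one of them is finite.
The finite one meets a gap of the other and, being a single cycle, lies inside that gap.
This contradicts the crossing.
\end{proof}

\subsection{Laurent series and idempotents}
Let $V=\QQ((x))$ be the space of formal series $\sum f_ix^i$ with $f_i=0$ for all sufficiently negative $i$.
It has basis $x,\ldots,x^n$ over the field $K=\QQ((x^n))$.
A periodic permutation acts $K$-linearly on $V$ by $w\sum f_ix^i=\sum f_ix^{w(i)}$.
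If $I\subseteq\ZZ$ is bounded below in the usual order, write $x^I=\sum_{i\in I}x^i$.
Dimensions and ranks are taken over~$K$.

Put $r(w)=\rank(w-1)$.
This function is invariant under conjugation and satisfies $r(u^{-1}v)=\rank(v-u)$, so it is subadditive: $r(uv)\le r(u)+r(v)$.
Write
\[u\le_rv\quad\text{if}\quad r(u)+r(u^{-1}v)=r(v).\]

\begin{lemma}\label{ker im}
Let $w\in\Sper$.
\begin{enumerate}[\quad\rm\bf1.]
\item $\ker(w-1)$ consists of the series whose coefficients are constant on each finite cycle of $w$ and zero elsewhere.
\item $r(w)$ is $n$ minus the number of classes of finite cycles of $w$.
\item $\im(w-1)$ consists of the series whose coefficients sum to zero over each finite cycle of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
A series is fixed when its coefficients are constant on cycles.
An infinite cycle is unbounded below, so its constant is zero.
This proves Assertion~1.
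The polynomials $x^B$, for one finite cycle $B$ from each class, are then a $K$-basis of the kernel, giving Assertion~2.
The series described in Assertion~3 form a $K$-subspace that contains $\im(w-1)$ and meets $\ker(w-1)$ trivially.
By dimension, it equals $\im(w-1)$.
\end{proof}

By Lemma~\ref{succ}, $c$ has no finite cycles.
Thus $r(c)=n$, and we can define
\[e_w=(c-1)^{-1}(w-1).\]
The next proposition is the main step in the proof.

\begin{proposition}\label{key}
The following are equivalent for $w\in\Sper$.
\begin{enumerate}[\quad\rm(i)]
\item $w\le_rc$.
\item $e_w$ is idempotent.
\item $w=\pi_P$ for some $P\in\NCZ$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ranks of $e_w$ and of $e_w-1=(c-1)^{-1}(w-c)$ are $r(w)$ and $r(w^{-1}c)$.
They add up to $n$ exactly when the $0$-eigenspace and the $1$-eigenspace of $e_w$ span $V$.
Thus (i) and (ii) are equivalent.

Condition (ii) says that $(w-1)(e_w-1)=0$, or in other words that $w$ fixes $(e_w-1)x^a$ for every $a\in\ZZ$.
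Given $a$, set
\[I=\begin{cases}
\set{i:a\prec i\prec w(a)}&\text{if }a\prec w(a),\\
\set{i:w(a)\preceq i\preceq a}&\text{otherwise.}
\end{cases}\]
Then $I$ is $\gap(a,w(a))$ or its complement.
It is bounded below in the usual order, because its outer elements are at least its left endpoint and its inner elements are at least its right endpoint.
By Lemma~\ref{succ}, the sum $(c-1)x^I$ telescopes to $\pm(x^{w(a)}-x^{c(a)})$.
That is,
\begin{equation}\label{telescope}
(e_w-1)x^a=\pm x^I.
\end{equation}
This series is fixed by $w$ if and only if $\gap(a,w(a))$ is a union of cycles of $w$.
By Lemma~\ref{gaps}, (ii) and (iii) are equivalent.
\end{proof}

\begin{example}
Let $n=2$ and $c=s_2s_1$, so that $c$ adds $2$ to odd integers and subtracts $2$ from even integers.
For $w=(1\ 2)_2$ and $a=1$, the series in \eqref{telescope} is $(c-1)^{-1}(x^2-x^3)=x^3+x^4+x^5+\cdots$, which $w$ fixes.
For $w=\ell_1^{-1}$ and $a=1$, it is $-(x^{-1}+x)$, which $w$ does not fix, so $\ell_1^{-1}\not\le_rc$.
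\end{example}

\begin{proposition}\label{order}
For $P,Q\in\NCZ$, we have $\pi_P\le_r\pi_Q$ if and only if $P$ refines~$Q$.
\end{proposition}
\begin{proof}
Write $u=\pi_P$ and $v=\pi_Q$.
Since $Q$ has at most one infinite block, $P$ refines $Q$ if and only if every finite cycle of $v$ is a union of cycles of $u$.

Suppose $u\le_rv$.
The subspace $\ker(u-1)\cap\ker(v-u)$ of $V$ is contained in $\ker(v-1)$ and has codimension at most $r(u)+r(u^{-1}v)=r(v)$, so it equals $\ker(v-1)$.
Hence $u$ fixes $x^B$ for every finite cycle $B$ of $v$, and $P$ refines $Q$.

Suppose $P$ refines $Q$.
Lemma~\ref{ker im} gives $\ker e_v\subseteq\ker e_u$ and $\im e_u\subseteq\im e_v$.
An idempotent is the identity on its image, so $e_v-e_u$ vanishes on the direct sum $\ker e_v\oplus\im e_u$.
Thus $r(u^{-1}v)=\rank(e_v-e_u)\le r(v)-r(u)$, and subadditivity gives equality.
\end{proof}

\subsection{Rank and length}
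By Lemma~\ref{ker im}, reflections and loops have $r=1$.
Hence $r\le\ell_X$ for $X=T$ and for $X=T\cup L$.
Below $c$, this bound is attained.

\begin{lemma}\label{length}
If $w=\pi_P$ with $P\in\NCZ$, then $\ell_{T\cup L}(w)=r(w)$.
Moreover, $w\in\Saff$ if and only if $P$ has no infinite block contained in one side, and in that case $\ell_T(w)=r(w)$.
\end{lemma}
\begin{proof}
We use the identities
\begin{align*}
(a_1\,\cdots\,a_k)_n&=(a_1\ a_2)_n(a_2\ a_3)_n\cdots(a_{k-1}\ a_k)_n,\\
(\cdots\,a_1\,\cdots\,a_k\ \ a_1\pm n\,\cdots)&=\ell_{a_1}^{\pm1}\,(a_1\,\cdots\,a_k)_n,\\
\ell_i\ell_j^{-1}&=(i\ j)_n(i\ \ j+n)_n.
\end{align*}
For each side met by an infinite block of $P$, the permutation $w$ has one infinite cycle.
It has the form displayed, with sign $+$ on the outer side and $-$ on the inner side.
The first two identities therefore spell $w$ with one letter per residue class, less one for each class of finite cycles.
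That makes $r(w)$ letters.
Disjoint cycles commute, so the loops can be put first, and their product is $1$, $\ell_i$, $\ell_j^{-1}$, or $\ell_i\ell_j^{-1}$, with $i$ outer and $j$ inner.
We have $d(w)=0$ in exactly the first and last cases, and in the last case the third identity trades the two loops for two reflections.
\end{proof}

\begin{proposition}\label{same order}
Let $X$ be $T$ or $T\cup L$, and let $u$ and $v$ lie in the group generated by $X$.
Then $u\le_Xv\le_Xc$ if and only if $u\le_rv\le_rc$.
\end{proposition}
\begin{proof}
Write $c=g_1g_2g_3$ with $g_1=u$, $g_2=u^{-1}v$, and $g_3=v^{-1}c$.
Since $\ell_X(c)=r(c)=n$ and both functions are subadditive, the two conditions say that $\sum\ell_X(g_i)=n$ and that $\sum r(g_i)=n$.
The first implies the second because $n\le\sum r(g_i)\le\sum\ell_X(g_i)$.
Assume the second.
Each $g_i^{-1}c$ is a product of conjugates of the other two factors, so $g_i\le_rc$.
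Proposition~\ref{key} and Lemma~\ref{length} give $\ell_X(g_i)=r(g_i)$, and the first condition follows.
\end{proof}

\subsection{Unrolling the annulus}\label{unroll sec}
It remains to translate the pictures.
For $\P\in\NCA$, let $\lift(\P)$ be the partition of $\ZZ$ cut out by the lifted blocks of $\P$.
An isotopy fixing $\partial A$ lifts to one fixing $\ZZ$, so $\lift$ is well defined.

\begin{proposition}\label{unroll}
The map $\lift$ is an isomorphism $\NCA\to\NCZ$, and $\perm(\P)=\pi_{\lift(\P)}$.
Annular blocks correspond to infinite blocks, and dangling blocks correspond to infinite blocks contained in one side.
\end{proposition}
\begin{proof}
A non-annular block lifts to disjoint homeomorphic copies of itself.
An annular block is bounded by two disjoint noncontractible circles, so it lifts to a single strip.
Its outer numbered points lie on one circle and its inner numbered points on the other, so it is dangling exactly when it meets only one side.
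Thus $\lift(\P)$ is a periodic partition.
By (F1), its blocks do not cross and $\perm(\P)=\pi_{\lift(\P)}$.
(To apply (F1) to a strip, add the two ends.)
Clearly $\lift$ preserves order.

We construct the inverse using convex hulls in the hyperbolic upper half-plane.
Place each outer integer $i$ at the ideal point $-2^i$ and each inner integer $i$ at $2^i$.
For $B\subseteq\ZZ$, let $\hull(B)$ be the closed hyperbolic convex hull of $B$, together with the points of $B$.
Then $\hull(\ZZ)$ is a strip, which we take as our copy of $\widetilde A$, with deck transformation $z\mapsto2^nz$.

Let $P\in\NCZ$.
The hull of a finite block is a point, a geodesic, or a polygon.
The hull of an infinite block is a strip, bounded by the geodesics between consecutive elements and, if the block lies in one side, by the imaginary axis.
Distinct blocks have disjoint hulls, because one of them is finite and the other lies, along with its limit points, in a single open interval of the ideal boundary between consecutive elements of the first.
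So the hulls project to the blocks of a noncrossing partition $\hull(P)$ of $A$.
The map $\hull$ preserves order, and $\lift(\hull(P))=P$.

Finally, suppose $\lift(\P)=P$.
The arcs and boundary segments that bound or constitute the blocks of $\P$ lift to exactly one curve for each two-element set $\set{a,\pi_P(a)}$, joining those two integers.
So $P$ determines their homotopy classes, which are distinct.
It also determines whether some block is bounded by an interior circle.
By (F2), an ambient isotopy carries all of these curves to the corresponding curves of $\hull(P)$.
A disk or annulus in $A$ is determined by its boundary, so $\P=\hull(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{key}, \ref{order}, and~\ref{unroll}, $\perm$ is an isomorphism from $\NCA$ to the set $\set{w:w\le_rc}$, ordered by $\le_r$.
By Lemma~\ref{length} and Proposition~\ref{unroll}, it carries $\NCo$ onto the part of this poset lying in $\Saff$.
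Proposition~\ref{same order} identifies these two posets with $[1,c]_{T\cup L}$ and $[1,c]_T$.
(Take $u=1$ there to compare the underlying sets.)
\end{proof}

The following statement, which \cite{BR} quotes from~\cite{surf} before proving the isomorphism, is now a consequence.

\begin{corollary}
The poset $\NCA\cong[1,c]_{T\cup L}$ is a graded lattice, in which a partition with $k$ non-annular blocks has rank $n-k$.
\end{corollary}
\begin{proof}
The common refinement of any nonempty family in $\NCZ$ is again in $\NCZ$, and $\set\ZZ$ is a greatest element, so $\NCZ$ is a complete lattice.
The interval is graded by $\ell_{T\cup L}$, which Lemmas~\ref{ker im} and~\ref{length} compute.
\end{proof}

\section{Factoring translations}\label{fact sec}

In this section, we compare $[1,c]_{T\cup L}$ with the intervals obtained by factoring translations.
As in \cite[Section~5]{BR}, the idea is to slide the factors along the Coxeter axis.
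We do so by an explicit formula, without the structural results of~\cite{McSul}.

\subsection{Factored translations}
Let $\Sper$ act on $\RR^n$ by $(wy)_j=y_i+k$ whenever $w(i)=j+kn$ with $1\le i,j\le n$.
Write $\bar w$ for the induced motion of $E=\RR^n/\RR(1,\ldots,1)$.
On $\Saff$ this is the usual faithful affine representation, and we identify $\Saff$ with its image.
The linear part of $\bar w$ records the permutation that $w$ induces on residues modulo $n$.
The motion $\bar\ell_i$ is translation by the image $\epsilon_i$ of the $i$th unit vector.

Suppose there are $p$ outer and $m$ inner numbered points.
The Coxeter axis has direction $\zeta=\sum_{i\text{ outer}}\epsilon_i=-\sum_{j\text{ inner}}\epsilon_j$.
By Theorem~\ref{main}, the nontrivial translations in $[1,c]_T$ are the elements $\ell_i\ell_j^{-1}$ with $i$ outer and $j$ inner.
The vector $\epsilon_i-\epsilon_j$ is the sum of
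\[\lambda_0=\Bigl(\frac1p+\frac1m\Bigr)\zeta,\qquad\lambda_\out=\epsilon_i-\frac\zeta p,\qquad\lambda_\inn=-\epsilon_j-\frac\zeta m.\]
These are its orthogonal components along the axis, in the span of differences of outer unit vectors, and in the span of differences of inner unit vectors.

Given real numbers with $q_\out+q_\inn=1$, the set $F$ of \newword{factored translations} consists of the translations by $\lambda_\out+q_\out\lambda_0$ and by $\lambda_\inn+q_\inn\lambda_0$, for all such $i$ and~$j$.
The interval $[1,c]_{T\cup F}$ is defined by word length in the alphabet $T\cup F^{\pm1}$.
In each interval, a cover $u\lessdot v$ carries the label $u^{-1}v$.
McCammond and Sulway factor translations when $p,m\ge2$, and they take $q_\out=q_\inn=\frac12$.

Let $\theta$ be translation by $q_\out\lambda_0-\zeta/p$.
The two factors above are $\bar\ell_i\theta$ and $(\bar\ell_j\theta)^{-1}$, so the map
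\[\Psi(w)=\bar w\,\theta^{d(w)}\]
sends $T\cup L$ onto $T\cup F^{\pm1}$.

\begin{theorem}\label{factored}
Suppose that $p,m\ge2$, or that $2q_\out\notin\set{-2,-1,\ldots,4}$.
Then $\Psi$ is an isomorphism of labeled posets $[1,c]_{T\cup L}\to[1,c]_{T\cup F}$.
In particular, the interval groups presented by these labeled posets are isomorphic.
\end{theorem}

\begin{remark}\label{degenerate}
The corresponding statement in~\cite{BR} carries no restriction, but some restriction is needed when $p$ or $m$ is $1$, the case in which there is no need to factor.
For instance, if $m=1$ and $q_\inn=0$, then one factor is the identity and the other is the whole translation, so $c$ has length less than $n$ in the alphabet $T\cup F^{\pm1}$.
\end{remark}

\subsection{Comparing the intervals}
Let $H$ be the group of periodic permutations that preserve each side.
Its motions commute with $\theta$, so $\Psi$ is a homomorphism on $H$, as it is on $\Saff$.
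On $H$ we have $d=\alpha-\beta$, where the homomorphisms $\alpha$ and $-\beta$ are the contributions of the outer and the inner points to the sum defining $d$.
Thus $\alpha(c)=\beta(c)=1$.

If $w\in H$ and $\Psi(w)=1$, then $\bar w$ is a translation along $\zeta$, so $w$ shifts each side by a constant multiple of $n$.
Hence $p$ divides $\alpha(w)$, $m$ divides $\beta(w)$, and $\bar w$ has vector $(\alpha(w)/p+\beta(w)/m)\zeta$.
Adding the vector of $\theta^{d(w)}$ gives $(q_\out\alpha(w)+q_\inn\beta(w))\lambda_0$, which must vanish.
So if $u,v\in H$ and $\Psi(u)=\Psi(v)$, then
\begin{equation}\label{inv}
\alpha\bmod p,\qquad\beta\bmod m,\qquad\text{and}\qquad q_\out\alpha+q_\inn\beta
\end{equation}
take the same values at $u$ and at $v$.

\begin{proof}[Proof of Theorem~\ref{factored}]
Consider a word of at most $n$ letters from $T\cup L$ that permutes residues as $c$ does, namely in two cycles.
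Each reflection changes the number of cycles on residues by exactly one.
So if the word contains a loop, it has exactly $n-2$ reflections, each merging two cycles, and all of its letters lie in $H$.
Otherwise all of its letters lie in $\Saff$.
In both cases, $\Psi$ is multiplicative along the word.
In particular, $\Psi$ sends reduced words for $c$ to words for $c$.

Conversely, take a word for $c$ with at most $n$ letters from $T\cup F^{\pm1}$.
Lift it letter by letter to $T\cup L$, and call the product $w$.
The previous paragraph shows that $\Psi(w)=c$.
We claim that the lift can be chosen with $d(w)=0$, so that $w=c$.
This is clear if there are no loops.
Otherwise $w\in H$ and $|\alpha(w)|+|\beta(w)|\le2$, and we compare the values \eqref{inv} at $w$ and $c$.
If $2q_\out\notin\set{-2,\ldots,4}$, the third value forces $\alpha(w)=\beta(w)=1$.
If $p,m\ge2$, the first two force $\alpha(w),\beta(w)\in\set{\pm1}$, and the third shows that they are not both $-1$.
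Should $\alpha(w)$ be $-1$, we get $p=2$ and $q_\out=0$.
Then $\Psi(\ell_i^{-1})=\Psi(\ell_{i'})$ for the two outer points $i$ and $i'$, and changing the lift of one letter makes $\alpha(w)=1$.
The case $\beta(w)=-1$ is symmetric, and the claim follows.

Since $\ell_{T\cup L}(c)=n$, the reduced words for $c$ in $T\cup F^{\pm1}$ are therefore exactly the images of those in $T\cup L$.
Taking prefixes, $\Psi$ maps the elements and labeled covers of $[1,c]_{T\cup L}$ onto those of $[1,c]_{T\cup F}$.

Finally, suppose $\Psi(u)=\Psi(v)$ with $u,v\in[1,c]_{T\cup L}$.
Then $u$ and $v$ permute residues in the same way, so by the first paragraph both lie in $\Saff$ or both lie in $H$.
In the latter case, $\alpha$ and $\beta$ take values in $\set{0,1}$ at $u$ and $v$, by the factorization in the proof of Lemma~\ref{length}.
Under either hypothesis, \eqref{inv} then determines $\alpha$ and $\beta$.
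So in both cases $d(u)=d(v)$, and $u^{-1}v$ is an element of $\Saff$ acting trivially on $E$.
Thus $u=v$.
The labels of $[1,c]_{T\cup L}$ are themselves elements of that interval, because $T\cup L$ is closed under conjugation, so $\Psi$ is one-to-one on labels as well.
\end{proof}

\end{document}
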